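\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=15cm,left=3cm,top=2.5cm,bottom=2.5cm,includeheadfoot]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\cone}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bi}{\mathbf b}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Jac}{Jac}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[A Carleman approach to asymptotics at corners]{A Carleman approach
to the behavior at corners\\ of solutions to semilinear elliptic equations}
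\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Felli and Ferrero: near a conical
boundary point, every nontrivial solution of a semilinear elliptic equation
with a Hardy type potential and zero Dirichlet data is asymptotic to a nonzero
homogeneous solution of the limit problem on the tangent cone. A Carleman
estimate, obtained with a single multiplier, shows that the order of vanishing
is finite. Separation of variables then gives the leading term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with the leading term, at the origin, of solutions to
\begin{equation}\label{eq:main}
-\dive(A(x)\nabla u)+\bi(x)\cdot\nabla u-\frac{V(x/|x|)}{|x|^2}\,u
=h(x)u+f(x,u)\quad\text{in }\Omega .
\end{equation}
Near $0\in\partial\Omega$, the domain $\Omega\subset\R^N$, $N\ge2$, is a
perturbation of a cone and $u$ vanishes on $\partial\Omega$. The coefficients
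$\bi$ and $h$ may be unbounded, and $f$ may have critical growth.

Expansions at corners go back to \cite{lehman,wasow} in the plane and to
Kondrat'ev \cite{kondratev} in general. An expansion by itself leaves open the
possibility that all of its terms are zero. Felli and Ferrero \cite{FF} proved
that every nontrivial solution of \eqref{eq:main} has a \emph{nonzero}
homogeneous leading term. They deform the domain as in \cite{ae}, establish a
nonlinear Almgren type monotonicity formula, classify the blow-up limits along
subsequences, and finally identify the normalization and show that the limit is
unique. We know of no other proof in this generality. For harmonic functions,
Kenig and Zhao \cite{KZ} treated Dini domains, and Kriventsov and Li \cite{KL}
obtained the leading term at conical points under weaker conditions on the
boundary, provided that the order of vanishing is finite.

Here we prove the theorem of \cite{FF} without any frequency function. The
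point is that a purely qualitative fact suffices: $u$ does not vanish to
infinite order. For this a weak Carleman estimate is enough, and it can be
proved in $\Omega$ itself if the geometry of the boundary is built into the
weight. The exponent, the profile, its uniqueness and its nontriviality then
come together from one linear computation.

\subsection{Assumptions and main results}

Let $\varphi,\varphi_0:\R^{N-1}\to\R$ vanish at $0$, with
$\varphi\in C^2(\R^{N-1}\setminus\{0\})$ and with
$\varphi_0\in C^1(\R^{N-1}\setminus\{0\})$ positively homogeneous of degree
one. We suppose that, for some $\delta\in(0,1)$ and as $x'\to0$,
\begin{gather}
|\varphi(x')-\varphi_0(x')|+|x'|\,|\nabla\varphi(x')-\nabla\varphi_0(x')|
=O(|x'|^{1+\delta}),\label{eq:phi}\\
|D^2\varphi(x')|=O(|x'|^{-1}).\label{eq:phi2}
\end{gather}
Let $\Omega$ be a connected open set with
$\Omega\cap B_{R_0}=\{(x',x_N)\in B_{R_0}:x_N>\varphi(x')\}$ for some $R_0>0$.
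Its tangent cone and the cross section of the latter are
\[
\cone=\{(x',x_N)\in\R^N:x_N>\varphi_0(x')\},\qquad \Sigma=\cone\cap\SN .
\]
On the coefficients we assume that
\begin{gather}
A\in W^{1,\infty}(\Omega,\R^{N\times N})\text{ is symmetric and uniformly
positive definite},\quad A(0)=\Id,\label{eq:A}\\
\bi,h\in L^\infty_{\rm loc}(\Omega),\qquad
|x||\bi(x)|+|x|^2|h(x)|=O(|x|^\delta)\quad\text{as }x\to0.\label{eq:bh}
\end{gather}
If $N=2$, we take $V\equiv0$. If $N\ge3$, then $V:\SN\to\R$ is Lipschitz
continuous and, for some $\Lambda<1$,
\begin{equation}\label{eq:V}
\int_\cone\frac{V(x/|x|)}{|x|^2}\,z^2\,dx\le\Lambda\int_\cone|\nabla z|^2\,dx
\quad\text{for all }z\in C_c^\infty(\cone).
\end{equation}
Finally, $f$ is a Carath\'eodory function such that
\begin{equation}\label{eq:f}
|f(x,s)|\le C_f(|s|+|s|^{p-1}),\qquad
p=\tfrac{2N}{N-2}\ \text{ if }N\ge3,\quad p\in(2,\infty)\ \text{ if }N=2.
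\end{equation}
These are the hypotheses of \cite{FF}, where $\varphi_0(x')$ is written as
$|x'|g(x'/|x'|)$, except that the smoothness conditions on $f$ and on its
primitive have been dropped.

Let $\mu_1(V)\le\mu_2(V)\le\dots\to+\infty$ be the Dirichlet eigenvalues of
$\mathcal L_V=-\Delta_{\SN}-V$ on $\Sigma$. By Lemma \ref{l:hardy} below, they
are larger than $-(\frac{N-2}2)^2$.

\begin{Theorem}\label{t:main}
Under the above assumptions, let $u\in H^1(\Omega)\setminus\{0\}$ be a weak
solution of \eqref{eq:main} with $u=0$ on $\partial\Omega\cap B_{R_0}$. Then
there are $k_0\ge1$ and an eigenfunction $\psi\in H^1_0(\Sigma)\setminus\{0\}$
of $\mathcal L_V$ with eigenvalue $\mu_{k_0}(V)$ such that, as $\lambda\to0^+$,
\[
\lambda^{-\gamma}u(\lambda x)\to|x|^\gamma\psi\Big(\frac{x}{|x|}\Big),
\qquad\text{where }
\gamma=-\frac{N-2}2+\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_{k_0}(V)}.
\]
Here $u$ and $\psi$ are extended by zero, and the convergence holds in
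$H^1(B_1)$, in $C^{1,\alpha}_{\rm loc}(\cone\cap B_1)$ and in
$C^{0,\alpha}_{\rm loc}(B_1\setminus\{0\})$ for every $\alpha\in(0,1)$.
\end{Theorem}

Uniform convergence on $\partial B_{1/2}$ gives the pointwise bound and the
strong unique continuation property of \cite[Corollaries 1.2 and 1.3]{FF}.

\begin{Corollary}
In the setting of Theorem \ref{t:main},
$0<\limsup_{x\to0}|x|^{-\gamma}|u(x)|<\infty$.
\end{Corollary}

\begin{remark}
Theorem \ref{t:main} is \cite[Theorem 1.1]{FF}. The statement there also asks
that $\|\psi\|_{L^2}=1$. This can only hold up to a constant factor, since in
the linear case $2u$ is a solution whenever $u$ is; what \cite[Section 7]{FF}
proves is the statement above. Here as in \cite{FF}, connectedness of $\Omega$
serves only to exclude that $u$ vanishes identically near $0$.
\end{remark}

After the preliminaries of section \ref{sec:hardy}, the proof has three steps,
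each of which adapts a known idea. In section \ref{sec:linear} we show that the
nonlinearity acts as a potential of the same type as $h$. This strategy is that
of \cite{FFT}, and it starts from a Brezis--Kato argument \cite{BK}, as in
\cite[Proposition 4.1]{FF}.

In section \ref{sec:carleman} we prove a Carleman estimate with the weight
\begin{equation}\label{eq:weight}
\ell(x)=\log|x|-\frac{|x|^\e}{\e}-|x|^{2\e-1}x_N .
\end{equation}
The second term is the usual convexification of the logarithm, see e.g.
\cite[Section 17.2]{hormander} and \cite{bakri}. The third term gives the
boundary integral a sign. It is the device of Adolfsson and Escauriaza
\cite{ae}, used in \cite[Section 2]{FF}, moved from the domain to the weight.
For the derivation of Carleman estimates from Rellich's identity when the
coefficients are Lipschitz, see \cite{EV}.

In section \ref{sec:leading} we find the leading term by moving an exponential
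weight across the spectrum, following Agmon and Nirenberg \cite{AN} and
Kondrat'ev \cite{kondratev}. Equations for the Fourier coefficients on the
straightened domain also appear in \cite[Section 7]{FF}.

No result of \cite{FF} is used. From elliptic theory we only quote the three
classical facts (E1)--(E3) stated in section \ref{sec:linear}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $r=|x|$, $\theta=x/|x|$, $B_R=\{r<R\}$, $\Omega_R=\Omega\cap B_R$, and
$\sigma=\frac{N-2}2$.
\item[-] $q=r^{-2}V(\theta)$, $\ Lw=\dive(A\nabla w)+qw$, and
$[w]=(|\nabla w|^2+r^{-2}w^2)^{1/2}$.
\item[-] $O_1(r^s)$ is a locally Lipschitz function $E$ with
$|E|+r|\nabla E|=O(r^s)$ as $r\to0$. Thus $A=\Id+O_1(r)$ and $q=O_1(r^{-2})$.
\item[-] $\{\psi_k\}_{k\ge1}\subset H^1_0(\Sigma)$ is an orthonormal basis of
$L^2(\Sigma)$ with $\mathcal L_V\psi_k=\mu_k(V)\psi_k$.
\item[-] $c,C$ are positive constants which may vary from line to line, and
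$R<R_0$ is a small radius which is decreased finitely many times.
\end{itemize}

\section{Straightening the domain and a Hardy type inequality}\label{sec:hardy}

The shear
\[
\Phi(x)=\big(x',x_N+\varphi(x')-\varphi_0(x')\big)
\]
is a locally bi-Lipschitz, measure preserving homeomorphism of $\R^N$ which
maps $\cone$ onto $\{x_N>\varphi(x')\}$. By \eqref{eq:phi},
$\Phi^{\pm1}(x)=x+O_1(r^{1+\delta})$. In particular $[w\circ\Phi]$ and
$[w]\circ\Phi$ are comparable near $0$. Let
\[
Q(w,\zeta)=\int_\Omega(A\nabla w\cdot\nabla\zeta-qw\zeta),\qquad
Q_0(v,z)=\int_\cone(\nabla v\cdot\nabla z-qvz).
\]
If $w,\zeta$ are supported in $B_R$, $v=w\circ\Phi$ and $z=\zeta\circ\Phi$, a
change of variables gives
\begin{equation}\label{eq:change}
Q(w,\zeta)=\int_\cone(\widehat A\nabla v\cdot\nabla z-\widehat qvz),\qquad
\widehat A=\Id+O(r^\delta),\quad\widehat q=q+O(r^{\delta-2}),
\end{equation}
where $\widehat A=(\Jac\Phi)^{-1}(A\circ\Phi)(\Jac\Phi)^{-T}$ and
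$\widehat q=q\circ\Phi$.

On the cone we use the variable $t=\log r$, so that $dx=r^N\,dt\,d\theta$. We
write
\begin{equation}\label{eq:polar}
v=r^{-\sigma}y(t,\theta),\qquad
\nabla v=r^{-N/2}\big((\partial_ty-\sigma y)\theta+\nabla_{\SN}y\big),\qquad
y_k(t)=\int_\Sigma y(t,\theta)\psi_k(\theta)\,d\theta .
\end{equation}
For $v\in H^1_0(\cone)$ and $z=r^{-\sigma}\chi(t)\psi_k(\theta)$ with
$\chi\in C_c^\infty(\R)$, since $\int_\R(y_k\chi)'\,dt=0$, we get
\begin{equation}\label{eq:modes}
Q_0(v,z)=\int_\R\big(y_k'\chi'+(\sigma^2+\mu_k(V))y_k\chi\big)\,dt .
\end{equation}

\begin{Lemma}\label{l:hardy}
There are $c,R>0$ such that
\begin{equation}\label{eq:coercive}
c\int_{\Omega_R}[w]^2\le Q(w,w)<\infty\quad\text{for all }w\in H^1_0(\Omega_R).
\end{equation}
Moreover, $\sigma^2+\mu_1(V)>0$.
\end{Lemma}

\begin{pf}
For $z\in H^1_0(\cone)$ we have $\int r^{-2}z^2\le C\int|\nabla z|^2$. This is
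Hardy's inequality if $N\ge3$, and it follows from Poincar\'e's inequality on
the arc $\Sigma$ if $N=2$. By the assumptions on $V$, then,
$Q_0(z,z)\ge c\int[z]^2$. By \eqref{eq:change}, for $z=w\circ\Phi$ we have
$|Q(w,w)-Q_0(z,z)|\le CR^\delta\int[z]^2$, and \eqref{eq:coercive} follows for
small $R$.

Taking instead $z=r^{-\sigma}\chi(t)\psi_1(\theta)$, we find
$\int\big((\chi')^2+(\sigma^2+\mu_1(V))\chi^2\big)\ge c\int\chi^2$. Replacing
$\chi(t)$ by $\chi(t/n)$ and letting $n\to\infty$ gives
$\sigma^2+\mu_1(V)\ge c$.
\end{pf}

We set $\omega_k=(\sigma^2+\mu_k(V))^{1/2}$. As $\omega_1>0$ and $V$ is
bounded, the form
$\int_\Sigma\big(|\nabla_{\SN}\psi|^2+(\sigma^2-V)\psi^2\big)$ defines an
equivalent Hilbert norm on $H^1_0(\Sigma)$, for which $\{\psi_k/\omega_k\}$ is
an orthonormal basis. Let $v$ be of class $H^1$ on every set
$\cone\cap\{r_1<r<r_2\}$, $0<r_1<r_2<\infty$, and vanish on $\partial\cone$.
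Then, by \eqref{eq:polar}, for every $\beta\in\R$
\begin{equation}\label{eq:norm}
\|v\|_\beta^2:=\int_\cone r^{-2\beta}[v]^2\,dx\quad\text{is comparable to}\quad
\sum_k\int_\R e^{-2\beta t}\big((y_k')^2+\omega_k^2y_k^2\big)\,dt .
\end{equation}

\section{Reduction to a linear inequality}\label{sec:linear}

We first recall the classical results that we need. Let $B$ be a ball and $B'$
the concentric ball of half the radius. Let $D$ be either $B$ or the part of
$B$ above the graph of a function with $C^2$ norm at most $K$. Let $\mathcal A$
be a symmetric matrix with $\mathcal A\ge K^{-1}\Id$ and
$\|\mathcal A\|_{C^{0,1}(D)}\le K$. Suppose that $z\in H^1(D)$ vanishes on
$\partial D\cap B$ and that
\[
|\dive(\mathcal A\nabla z)|\le K|\nabla z|+W|z|\quad\text{in }D,
\]
that is, $z$ solves a linear equation whose lower order coefficients are
measurable and bounded by $K$ and $W$.
\begin{itemize}
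\item[(E1)] If $\|W\|_{L^s(D)}\le K$ for some $s>N/2$, then
$\|z\|_{L^\infty(D\cap B')}\le C\|z\|_{L^2(D)}$. See
\cite[Chapter 3, Section 13]{LU}.
\item[(E2)] If $W\le K$, then $z\in H^2(D\cap B')$ and
$\|z\|_{C^{1,\alpha}(D\cap B')}\le C\|z\|_{L^2(D)}$ for all $\alpha\in(0,1)$.
See \cite[Sections 8.3, 8.4 and 8.11]{GT}.
\end{itemize}
The constants depend only on $N$, $K$, $s$, $\alpha$ and the radius. The third
fact is weak unique continuation in the interior, see \cite{AKS} or
\cite[Theorem 17.2.6]{hormander}.
\begin{itemize}
\item[(E3)] Let $z\in H^2_{\rm loc}(\Omega)$ satisfy
$|\dive(A\nabla z)|\le W(|\nabla z|+|z|)$ with $W\in L^\infty_{\rm loc}(\Omega)$.
If $z$ vanishes on a nonempty open subset of the connected set $\Omega$, then
$z\equiv0$.
\end{itemize}

\begin{remark}\label{r:uniform}
For small $\lambda$, the boundary of $\lambda^{-1}\Omega$ in $B_1$ is the graph
of $\lambda^{-1}\varphi(\lambda\,\cdot)$, on which $|x'|\ge c|x|$. By
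\eqref{eq:phi} and \eqref{eq:phi2}, these functions are bounded in
$C^2_{\rm loc}(\R^{N-1}\setminus\{0\})$ as $\lambda\to0^+$. So any compact
subset of $B_1\setminus\{0\}$ is covered by finitely many balls $B'$, with
$\overline B\subset B_1\setminus\{0\}$, for which (E1) and (E2) apply to
$D=B\cap\lambda^{-1}\Omega$ and $\mathcal A=A(\lambda\,\cdot)$ uniformly for
small $\lambda$.
\end{remark}

From now on $u$ is as in Theorem \ref{t:main}. Applying Lemma \ref{l:hardy} and
Sobolev's inequality to a cut-off of $u$, we see that $[u]\in L^2(\Omega_R)$ and
$u\in L^p(\Omega_R)$. By \eqref{eq:bh} and \eqref{eq:f},
\begin{equation}\label{eq:nonlinear}
|Lu|\le C\big(r^{\delta-1}[u]+|u|^{p-1}\big)\quad\text{in }\Omega_R .
\end{equation}
Hence, by density, $Q(u,\zeta)=-\int\zeta Lu$ for all $\zeta\in H^1_0(\Omega_R)$.

\begin{Lemma}\label{l:BK}
There are $m>p$ and $R>0$ such that $u\in L^m(\Omega_R)$.
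\end{Lemma}

\begin{pf}
For $N=2$ this is Sobolev's embedding, so let $N\ge3$. Take
$0<\vartheta\le\frac12$ with $2(1+\vartheta)\le p$, a nonnegative
$\eta\in C_c^\infty(B_R)$ equal to $1$ near $0$, and $n\ge1$. Put
\[
G=\eta\,(1+\min\{|u|,n\})^\vartheta,\qquad z=Gu,\qquad
g=|\nabla\eta|(1+|u|)^{1+\vartheta}\in L^2(\Omega_R).
\]
Since $|u\nabla G|\le\vartheta G|\nabla u|+g$, both $z$ and $Gz$ belong to
$H^1_0(\Omega_R)$. Combining this bound with
$G|\nabla u|\le|\nabla z|+|u\nabla G|$, we get
\[
G|\nabla u|\le2|\nabla z|+2g,\qquad|u\nabla G|\le2\vartheta|\nabla z|+2g .
\]
In particular, \eqref{eq:nonlinear} gives
$|Gz\,Lu|\le Cr^\delta([z]^2+g^2)+C|u|^{p-2}z^2$. By \eqref{eq:coercive} and the
H\"older and Sobolev inequalities,
\begin{align*}
c\int[z]^2\le Q(z,z)&=\int u^2A\nabla G\cdot\nabla G-\int Gz\,Lu\\
&\le C\Big(\vartheta^2+R^\delta+\|u\|_{L^p(\Omega_R)}^{p-2}\Big)\int[z]^2
+C\int g^2,
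\end{align*}
with $c,C$ independent of $\vartheta,R,\eta,n$. For small $\vartheta$ and $R$
the first term is absorbed, so that $\|z\|_{L^p}\le C\|g\|_{L^2}$. Letting
$n\to\infty$, we obtain $\eta|u|^{1+\vartheta}\in L^p(\Omega_R)$.
\end{pf}

\begin{Proposition}\label{p:linear}
After decreasing $\delta$ and $R$, we have
\begin{equation}\label{eq:linear}
|Lu|\le Cr^{\delta-1}[u]\quad\text{in }\Omega_R .
\end{equation}
Moreover, $u$ does not vanish identically in any $\Omega_\rho$, $\rho>0$.
\end{Proposition}

\begin{pf}
Let $s=m/(p-2)$, so that $s>N/2$. On compact subsets of $B_1\setminus\{0\}$,
within $\lambda^{-1}\Omega$, the function $z(x)=u(\lambda x)$ satisfies
\[
|\dive(A(\lambda x)\nabla z)|\le C|\nabla z|+C(1+\lambda^2|z|^{p-2})|z| .
\]
The norm
$\|\lambda^2|z|^{p-2}\|_{L^s(B_1)}=\lambda^{2-N/s}\|u\|_{L^m(\Omega_\lambda)}^{p-2}$
is bounded as $\lambda\to0^+$. By (E1) and Remark \ref{r:uniform},
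$|z|\le C\|z\|_{L^2(B_1)}\le C\lambda^{-N/m}$ on
$\{\frac14\le r\le\frac12\}$. Thus $|u|^{p-2}\le Cr^{-N/s}$ near $0$, and
\eqref{eq:nonlinear} gives \eqref{eq:linear} with $\min\{\delta,2-N/s\}$ in
place of $\delta$.

Near a point $x_0\in\Omega$ we have
$|\dive(A\nabla u)|\le C(|\nabla u|+|u|+|u|^{p-1})$. So the proof of Lemma
\ref{l:BK} applies in small balls centered at $x_0$, with $q$ replaced by $0$
and $r$ by $|x-x_0|$; for $N\ge3$, \eqref{eq:coercive} now follows from
ellipticity and Hardy's inequality. Then (E1) gives
$u\in L^\infty_{\rm loc}(\Omega)$, and (E2) gives $u\in H^2_{\rm loc}(\Omega)$.
The last assertion follows from (E3).
\end{pf}

\section{A Carleman type estimate}\label{sec:carleman}

Let $\e=\delta/3$, let $\ell$ be as in \eqref{eq:weight}, and define
\[
X=\frac{r^2}{1-r^\e}\,A\nabla\ell,\qquad a=A\nabla\ell\cdot\nabla\ell .
\]
We denote by $\nu$ the outer unit normal to $\partial\Omega$.

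\begin{Lemma}\label{l:weight}
As $r\to0$,
\[
X=x+O_1(r^{1+2\e}),\quad a=r^{-2}-2r^{\e-2}+O_1(r^{2\e-2}),\quad
\dive(A\nabla\ell)=(N-2)r^{-2}+O(r^{\e-2}).
\]
If $R$ is small, then $X\cdot\nu\ge0$ on $(\partial\Omega\cap B_R)\setminus\{0\}$.
\end{Lemma}

\begin{pf}
Since $A=\Id+O_1(r)$, differentiating \eqref{eq:weight} gives
\begin{equation}\label{eq:grad}
r^2A\nabla\ell=\big(1-r^\e+(1-2\e)r^{2\e-1}x_N\big)x-r^{1+2\e}e_N+O_1(r^2),
\end{equation}
where $e_N=(0,\dots,0,1)$. Thus $r^2A\nabla\ell$, and likewise $r^2\nabla\ell$,
equals $(1-r^\e)x+O_1(r^{1+2\e})$. The three expansions follow.

On the boundary, $\nu$ is a positive multiple of the bounded vector
$\mathbf n=(\nabla\varphi(x'),-1)$. By \eqref{eq:phi} and Euler's identity
$x'\cdot\nabla\varphi_0=\varphi_0$, we have
$x\cdot\mathbf n=x'\cdot\nabla\varphi-\varphi=O(r^{1+3\e})$. So \eqref{eq:grad}
yields $(1-r^\e)X\cdot\mathbf n=r^{1+2\e}+O(r^{1+3\e})$, which is positive for
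small $r$.
\end{pf}

\begin{Proposition}\label{p:carleman}
There are $R,C,\tau_0>0$ such that
\begin{equation}\label{eq:carleman}
\int_{\Omega_R}r^\e e^{-2\tau\ell}[w]^2\le
C\int_{\Omega_R}r^{2-\e}e^{-2\tau\ell}|Lw|^2
\end{equation}
for all $\tau\ge\tau_0$ and all $w\in H^2(\Omega_R)\cap H^1_0(\Omega_R)$ which
vanish near $0$ and near $\partial B_R$.
\end{Proposition}

\begin{pf}
Let $\tau\ge1$ and $v=e^{-\tau\ell}w$. Then $e^{-\tau\ell}Lw=P_1+P_2+P_3$, where
\[
P_1=\dive(A\nabla v),\qquad P_2=(\tau^2a+q)v,\qquad
P_3=\tau\big(2A\nabla\ell\cdot\nabla v+v\dive(A\nabla\ell)\big).
\]
We integrate each term over $\Omega_R$ against
\[
M=2X\cdot\nabla v+\kappa v,\qquad\text{where }\kappa=N-2-\e r^\e .
\]
All constants below are independent of $\tau$, $v$ and small $R$.

For $P_1$ we use Rellich's identity, which is checked by expanding the
divergence on the right:
\begin{multline*}
2(X\cdot\nabla v)\dive(A\nabla v)
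=\dive\big(2(X\cdot\nabla v)A\nabla v-(A\nabla v\cdot\nabla v)X\big)\\
+\big((\dive X)A-2(\Jac X)A+(X\cdot\nabla)A\big)\nabla v\cdot\nabla v .
\end{multline*}
On $\partial\Omega$ the gradient of $v$ is parallel to $\nu$, so the divergence
integrates to $\int_{\partial\Omega}(X\cdot\nu)A\nabla v\cdot\nabla v\ge0$. By
Lemma \ref{l:weight}, the matrix in the second line is $(N-2)\Id+O(r^{2\e})$.
Adding
$\int\kappa vP_1=-\int\kappa A\nabla v\cdot\nabla v-\int vA\nabla v\cdot\nabla\kappa$,
we find
\begin{equation}\label{eq:P1}
\int P_1M\ge\int(\e r^\e-Cr^{2\e})|\nabla v|^2-C\int r^{\e-1}|v||\nabla v| .
\end{equation}

For $P_2$, we note that for any $E=O_1(r^{-2})$
\[
\int EvM=\int\big(\kappa E-\dive(EX)\big)v^2
=\int\big(-2E-x\cdot\nabla E-\e r^\e E+O(r^{2\e-2})\big)v^2 .
\]
The expression $-2E-x\cdot\nabla E$ vanishes for $E=q$, by homogeneity. For
$E=a$ it equals $2\e r^{\e-2}+O(r^{2\e-2})$. Hence
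\begin{equation}\label{eq:P2}
\int P_2M\ge\tau^2\int(\e r^{\e-2}-Cr^{2\e-2})v^2-C\int r^{\e-2}v^2 .
\end{equation}

Finally, $P_3=\tau r^{-2}\big((1-r^\e)M+O(r^\e)v\big)$ by Lemma \ref{l:weight}.
Completing the square, we get
\begin{equation}\label{eq:P3}
\int P_3M\ge-C\tau\int r^{2\e-2}v^2 .
\end{equation}

Let $I=\int r^\e(|\nabla v|^2+\tau^2r^{-2}v^2)$. The last integral in
\eqref{eq:P1} is at most $I/\tau$. Summing \eqref{eq:P1}--\eqref{eq:P3}, we
obtain
\[
\int Me^{-\tau\ell}Lw\ge\Big(\e-CR^\e-\frac C\tau\Big)I\ge\frac\e2\,I
\]
for small $R$ and large $\tau$. Since $\int r^{\e-2}M^2\le CI$, the
Cauchy--Schwarz inequality gives $I\le C\int r^{2-\e}e^{-2\tau\ell}|Lw|^2$. It
remains to observe that $e^{-\tau\ell}[w]\le C(|\nabla v|+\tau|v|/r)$.
\end{pf}

\begin{Corollary}\label{c:finite}
There is $\beta>0$ such that $\int_{\Omega_R}r^{-2\beta}[u]^2=\infty$.
\end{Corollary}

\begin{pf}
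Suppose that all these integrals are finite. Let $\rho<R/2$, take
$\eta\in C_c^\infty(B_{2\rho})$ with $\eta=1$ on $B_\rho$, and set
$\eta_j(x)=\eta(x)-\eta(jx)$. By \eqref{eq:linear} and (E2), we can apply
\eqref{eq:carleman} to $\eta_ju$. For smooth $\zeta$ we have
\begin{equation}\label{eq:commutator}
L(\zeta u)=\zeta Lu+2A\nabla\zeta\cdot\nabla u+u\dive(A\nabla\zeta).
\end{equation}
So the difference $d_j=(\eta-\eta_j)u$ satisfies $[d_j]+r|Ld_j|\le C[u]$,
uniformly in $j$, and it is supported in $B_{2\rho/j}$. Since
$e^{-\ell}\le C/r$, we may let $j\to\infty$ with $\tau$ fixed, and
\eqref{eq:carleman} holds for $\eta u$ with both sides finite. By
\eqref{eq:linear} and $\delta=3\e$,
\[
\int_{\Omega_\rho}r^\e e^{-2\tau\ell}[u]^2\le
C_1\rho^{4\e}\int_{\Omega_\rho}r^\e e^{-2\tau\ell}[u]^2
+C(\rho)\int_{\Omega_{2\rho}\setminus\Omega_\rho}e^{-2\tau\ell}[u]^2 ,
\]
where neither constant depends on $\tau$, and $C_1$ does not depend on $\rho$.

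Fix $\rho$ so small that $C_1\rho^{4\e}\le\frac12$ and
$|\ell-\log r|\le\frac14$ in $B_{2\rho}$. The first term on the right is then
absorbed. The values of $\ell$ on $B_{2\rho}\setminus B_\rho$ exceed those on
$B_{\rho/2}$ by at least $\log2-\frac12>0$. Letting $\tau\to\infty$, we conclude
that $u=0$ in $\Omega_{\rho/2}$, contrary to Proposition \ref{p:linear}.
\end{pf}

\section{The leading term}\label{sec:leading}

Fix $\eta\in C_c^\infty(B_R)$ equal to $1$ near $0$, and let
$v=(\eta u)\circ\Phi\in H^1_0(\cone)$. By \eqref{eq:change},
\begin{equation}\label{eq:v}
Q_0(v,z)=\int_\cone\Big(F\cdot\nabla z+F_0\,\frac zr\Big)
\quad\text{for all }z\in H^1_0(\cone),
\end{equation}
where $F=(\Id-\widehat A)\nabla v$ and
$F_0=r\big((\widehat q-q)v-L(\eta u)\circ\Phi\big)$. By \eqref{eq:change},
\eqref{eq:linear} and \eqref{eq:commutator}, $F$ and $F_0$ are $L^2$ functions
with bounded support, and
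\begin{equation}\label{eq:F}
|F|+|F_0|\le Cr^\delta[v]\quad\text{near }0 .
\end{equation}
We have $\|v\|_0<\infty$, so by Corollary \ref{c:finite}
\[
\omega:=\sup\{\beta\in\R:\|v\|_\beta<\infty\}\in[0,\infty).
\]
As $v$ has bounded support, $\|v\|_\beta<\infty$ for every $\beta<\omega$.

\begin{Proposition}\label{p:leading}
We have $\omega=\omega_{k_0}$ for some $k_0$. Moreover, there are $\beta>\omega$
and an eigenfunction $\psi\ne0$ of $\mathcal L_V$ with eigenvalue
$\mu_{k_0}(V)$ such that $U=r^{\omega-\sigma}\psi(\theta)$ satisfies
$\|v-U\|_\beta<\infty$.
\end{Proposition}

\begin{pf}
Choose $\beta\in(\omega,\omega+\delta)$ so that no $\omega_k$ lies in
$(\omega,\beta]$, and let $y_k$ be as in \eqref{eq:polar}. Testing \eqref{eq:v}
with $z=r^{-\sigma}\chi(t)\psi_k(\theta)$ and using \eqref{eq:modes}, we obtain
\begin{equation}\label{eq:ode}
-y_k''+\omega_k^2y_k=\omega_ke^{\beta t}b_k-(e^{\beta t}a_k)'
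\quad\text{in }\mathcal D'(\R),
\end{equation}
where, with $F$ and $F_0$ evaluated at $e^t\theta$,
\begin{align*}
a_k(t)&=e^{(N/2-\beta)t}\int_\Sigma(F\cdot\theta)\,\psi_k\,d\theta,\\
b_k(t)&=e^{(N/2-\beta)t}\int_\Sigma\Big(F\cdot\nabla_{\SN}\frac{\psi_k}{\omega_k}
+(F_0-\sigma F\cdot\theta)\frac{\psi_k}{\omega_k}\Big)d\theta .
\end{align*}
We apply Bessel's inequality to $\{\psi_k\}$ in $L^2(\Sigma)$ and to
$\{\psi_k/\omega_k\}$ in $H^1_0(\Sigma)$. This gives
\begin{equation}\label{eq:data}
\sum_k\int_\R(a_k^2+b_k^2)\,dt\le C\int_\cone r^{-2\beta}(|F|^2+F_0^2)\,dx<\infty,
\end{equation}
where the last integral is finite by \eqref{eq:F}, because $\beta-\delta<\omega$.

Equation \eqref{eq:ode} has the particular solution
$\widetilde y_k=e^{\beta t}Y_k$, where $Y_k$ is defined by its Fourier transform
\[
\widehat Y_k(\xi)=\frac{\omega_k\widehat b_k(\xi)-(\beta+i\xi)\widehat a_k(\xi)}
{(\omega_k-\beta-i\xi)(\omega_k+\beta+i\xi)} .
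\]
Since $\inf_k|1-\beta/\omega_k|>0$, the denominator has modulus at least
$c(\omega_k^2+\xi^2)$, with $c$ independent of $k$. As $\omega_k\ge\omega_1>0$,
it follows that
$(\omega_k^2+\xi^2)|\widehat Y_k|^2\le C(|\widehat a_k|^2+|\widehat b_k|^2)$. By
Plancherel's theorem and \eqref{eq:data},
\begin{equation}\label{eq:remainder}
\sum_k\int_\R e^{-2\beta t}\big((\widetilde y_k')^2
+\omega_k^2\widetilde y_k^{\,2}\big)\,dt<\infty .
\end{equation}

Now $y_k-\widetilde y_k=c_ke^{\omega_kt}+c_k'e^{-\omega_kt}$ for some constants
$c_k,c_k'$. For $\beta'=0$ and for every $\beta'<\omega$, the function
$e^{-\beta't}(y_k-\widetilde y_k)$ belongs to $L^2(-\infty,0)$. Hence $c_k'=0$
for all $k$, and $c_k=0$ if $\omega_k<\omega$. Since $y_k$ vanishes for large
$t$, we also have $e^{-\beta t}(y_k-\widetilde y_k)\in L^2(0,\infty)$. Hence
$c_k=0$ if $\omega_k>\beta$.

By the choice of $\beta$, then, $c_k=0$ unless $\omega_k=\omega$. Let
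$\psi=\sum_{\omega_k=\omega}c_k\psi_k$, a finite and possibly empty sum, and let
$U=r^{\omega-\sigma}\psi$. The coefficients \eqref{eq:polar} of $v-U$ are the
$\widetilde y_k$, so $\|v-U\|_\beta<\infty$ by \eqref{eq:norm} and
\eqref{eq:remainder}. But $\|v\|_\beta=\infty$, because $\beta>\omega$.
Therefore $\psi\ne0$, and in particular $\omega$ is one of the $\omega_k$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Let $k_0,\beta,\psi,U$ be as in Proposition \ref{p:leading}, so that
$\gamma=\omega-\sigma$. We extend all functions by zero and set
$u_\lambda=\lambda^{-\gamma}u(\lambda\,\cdot)$,
$v_\lambda=\lambda^{-\gamma}v(\lambda\,\cdot)$. The function $U$ is homogeneous
of degree $\gamma$, and it lies in $H^1(B_2)$ because $\omega>0$. By scaling,
\[
\int_{B_2}[v_\lambda-U]^2=\lambda^{-2\omega}\int_{B_{2\lambda}}[v-U]^2
\le C\lambda^{2(\beta-\omega)}\|v-U\|_\beta^2 ,
\]
so $v_\lambda\to U$ in $H^1(B_2)$ as $\lambda\to0^+$.

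For small $\lambda$ we have $u_\lambda=v_\lambda\circ T_\lambda$ in $B_1$, where
$T_\lambda(x)=\lambda^{-1}\Phi^{-1}(\lambda x)$. These maps are bi-Lipschitz on
$B_1$, preserve measure, and tend to the identity in $W^{1,\infty}(B_1)$. Hence
the operators $z\mapsto z\circ T_\lambda$ are uniformly bounded from $H^1(B_2)$
to $H^1(B_1)$. Moreover $z\circ T_\lambda\to z$ in $H^1(B_1)$ for smooth $z$,
and so, by density, for every $z\in H^1(B_2)$. Therefore
\[
u_\lambda-U=(v_\lambda-U)\circ T_\lambda+(U\circ T_\lambda-U)\to0
\quad\text{in }H^1(B_1).
\]

Finally, by \eqref{eq:linear},
$|\dive(A(\lambda x)\nabla u_\lambda)|\le Cr^{-1}[u_\lambda]$ in
$B_1\cap\lambda^{-1}\Omega$. By (E2) and Remark \ref{r:uniform}, the extended
functions $u_\lambda$ are bounded in $W^{1,\infty}_{\rm loc}(B_1\setminus\{0\})$
as $\lambda\to0^+$. They are also bounded in
$C^{1,\alpha}_{\rm loc}(\cone\cap B_1)$ for every $\alpha\in(0,1)$, since by
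\eqref{eq:phi} each compact subset of $\cone\cap B_1$ lies in
$\lambda^{-1}\Omega$ for small $\lambda$. The limit is already known, so the
Arzel\`a--Ascoli theorem gives $u_\lambda\to U$ in
$C^{0,\alpha}_{\rm loc}(B_1\setminus\{0\})$ and in
$C^{1,\alpha}_{\rm loc}(\cone\cap B_1)$ for every $\alpha\in(0,1)$.
\end{pfn}

\end{document}
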